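# Large-time behaviors of the Hirota–Satsuma equation with square integrable data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-time asymptotics of the Hirota–Satsuma equation are known for generic solitonless Schwartz solutions, away from the origin. We obtain them on the whole line, in $L^2\times H^{-1}$, for all data $u_0\in L^2$, $v_0\in L^1+\partial_xL^2$ such that an associated Schrödinger operator is nonnegative. This class contains the generic solitonless Schwartz data. No smoothness, weight, smallness or genericity is assumed. The solution approaches a modulated wave with an explicit amplitude and a slowly varying phase, and a logarithmic weight makes the phase explicit too. The same holds for every $L^2$ solution of the modified Boussinesq equation. The proof turns the $3\times3$ Riemann–Hilbert problem into a scalar problem whose logarithm has an a priori bounded jump, and it deforms no contours.

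## 1. Introduction

The Hirota–Satsuma equation [2]
$$
u_t=-u_{xx}+\tfrac23uu_x+2v_x,\qquad
v_t=-\tfrac23u_{xxx}+\tfrac23uu_{xx}+\tfrac23u_xv-\tfrac23uv_x+v_{xx}\tag{1.1}
$$
arose from a Bäcklund transformation of the Boussinesq equation. It lies between two other integrable equations. The function $w=-\frac16u^2-\frac12v$ solves the good Boussinesq equation
$$
w_{tt}+\tfrac13(w_{xx}+4w^2)_{xx}=0.\tag{1.2}
$$
On the other side is the modified Boussinesq equation, which in its complex (Mikhailov–Lenells) form reads
$$
q_t=\tfrac{i}{\sqrt3}\,q_{xx}+(\bar q^{\,2})_x.\tag{1.3}
$$
Its solutions give solutions of (1.1) by the Miura transformation
$$
u=-6\operatorname{Re}q,\qquad v=r_x+r^2+\tfrac12u_x-\tfrac14u^2,\qquad r=\sqrt3\operatorname{Im}q.\tag{1.4}
$$
See [1, 5] for these relations.

Large-time asymptotics have been derived by the Deift–Zhou method [11] for (1.2) in [3] and for (1.3) in [4, 6]. Wang, Zhu and Zhu [1, Theorem 1.1] treated (1.1). They assume a global Schwartz solution, absence of solitons and generic behavior at $k=0$, and obtain a formula with error $O(t^{-1}\ln t)$ for $x/t$ in compact subsets of $\mathbb R\setminus\{0\}$. Wang and Zhu [7] later covered the Painlevé and transition regions of (1.3). They require spectral assumptions, and data with two derivatives in $L^1((1+|x|)dx)$.

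These works need continuous reflection coefficients. For $L^2$ data the reflection coefficient is defined only almost everywhere, and its modulus need not stay away from $1$. The closest result at this level is due to Chen [8], for the defocusing cubic Schrödinger equation. He proves $L^2$ asymptotics with an explicit amplitude for all $L^2$ data, and shows that the usual fixed-profile formula can fail. That equation has a self-adjoint $2\times2$ Lax operator, whereas ours is $3\times3$ and not self-adjoint.

Section 2 develops the spectral theory for $L^2$ potentials. Section 3 passes from (1.3) to (1.1) and compares our hypotheses with those of [1]. Section 4 proves the asymptotics. We now state the results.

Call a real pair $(u_0,v_0)$ *admissible* if $u_0\in L^2$, $v_0=v_1+v_2'$ with $v_1\in L^1$ and $v_2\in L^2$, and
$$
H=-\partial_x^2+V_0\ge0\ \text{ on }C_0^\infty(\mathbb R),\qquad V_0=v_0+\tfrac14u_0^2-\tfrac12u_0'.\tag{1.5}
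$$
Such data generate a global solution $(u,v)\in C(\mathbb R;L^2\times H^{-1})$. It is a limit of Schwartz solutions, and it agrees with the classical solution for smooth data (Proposition 3.1). The data of [1, Theorem 1.1] are admissible (Proposition 3.2).

Let $\rho(\kappa)$, $\kappa\in\mathbb R$, be the reflection coefficient of a preimage $q_0\in L^2$ of the data under (1.4). It is defined by (2.6) and Proposition 2.7. Put
$$
\mu(\kappa)=-\frac1{2\pi}\ln\bigl(1-|\rho(\kappa)|^2\bigr).
$$

**Theorem 1.1.** *Let $(u_0,v_0)$ be admissible. Then $\int(v_1+\frac13u_0^2)\,dx=3\sqrt3\int\mu\,d\kappa$. For a real function $\varphi$ write*
$$
\kappa=\frac{x}{2t},\qquad A=3^{5/4}\sqrt{2\mu(\kappa)/t},\qquad \Phi=\varphi(\kappa,t)-\sqrt3\,t\kappa^2 .
$$

*(1) There is a $\varphi$ with $\|\partial_\kappa\varphi(\cdot,t)\|_\infty=o(\sqrt t)$ such that, as $t\to\infty$,*
$$
\bigl\|u+A\cos\Phi\bigr\|_{L^2(\mathbb R)}+\Bigl\|v+\tfrac1{\sqrt3}\,\partial_x\bigl(A\sin(\Phi+\tfrac\pi3)\bigr)\Bigr\|_{H^{-1}(\mathbb R)}\longrightarrow0.\tag{1.6}
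$$

*(2) If moreover $\int(u_0^2+|v_1|+v_2^2)\ln^{17}(2+|x|)\,dx<\infty$, then (1.6) holds with*
$$
\varphi(\kappa,t)=\mu(\kappa)\ln(2\sqrt3\,t\kappa^2)+2I(\kappa)+\tfrac{3\pi}4-\arg\rho(\kappa)-\arg\Gamma(i\mu(\kappa)),\tag{1.7}
$$
$$
I(\kappa)=\int_1^\infty\Bigl[\frac{\mu(\kappa\sigma)-\mu(\kappa)1_{\sigma<2}}{\sigma-1}-\frac{(\sigma+\frac12)\,\mu(\kappa\sigma)}{\sigma^2+\sigma+1}\Bigr]d\sigma .
$$
*The integral converges absolutely for almost every $\kappa$.*

The bound in (1) says that $\varphi$ is asymptotically constant on $x$-intervals of length $O(\sqrt t)$. Theorem 1.1 follows from the next result, which has no spectral hypothesis.

**Theorem 1.2.** *Let $q$ solve (1.3) with any $q_0\in L^2$. Then $\|q_0\|_2^2=\sqrt3\int\mu$, and*
$$
\Bigl\|q(x,t)-3^{1/4}\sqrt{\mu(\kappa)/(2t)}\;e^{i\sqrt3t\kappa^2-i\varphi(\kappa,t)}\Bigr\|_{L^2(dx)}\longrightarrow0\tag{1.8}
$$
*for a real $\varphi$ with $\|\partial_\kappa\varphi\|_\infty=o(\sqrt t)$. Moreover, (1.8) holds with the phase (1.7) if*
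$$
\sum_{n\ge0}\|q_0\|_{L^2(|x|>2^n)}^{1/8}<\infty.\tag{1.9}
$$

*Proof of both theorems.* See Section 4. ∎

**Remark 1.3.** For the data of [1] and $\kappa>0$ we have $\rho(\kappa)=\rho_1(-\kappa)$. Integration by parts turns the first two terms of (1.7) into
$$
\mu\ln(6\sqrt3\,t\kappa^2)+\frac1\pi\int_\kappa^\infty\ln\frac{|\sigma-\kappa|}{|\sigma-e^{2\pi i/3}\kappa|}\,d\ln(1-|\rho(\sigma)|^2).
$$
This recovers the formula of [1] for $u$. The leading term of $v$ is $\kappa A\cos(\Phi+\frac\pi3)$, which agrees with [1] if the prefactor $k_0$ there is read as $|k_0|$. For $x<0$ our phase involves the reflection coefficient of the reflected data.

**Remark 1.4.** The theorems give convergence in norm, without a rate. They do not replace the pointwise bounds of [1, 7] for smooth localized data. Without a weight we claim no closed formula for $\varphi$. The exponents $17$ and $1/8$ are not claimed to be optimal.

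Several ideas are borrowed. The construction of eigenfunctions by cross products is classical; see [14]. Writing a real-linear jump multiplicatively is the boundary form of the Bers–Vekua similarity principle [15], known from the Markushevich problem [16]. Generalized analytic functions were used in two-dimensional inverse scattering in [17]. Sum rules for $L^2$ potentials go back to [18, 19]. The form of the asymptotics and the parabolic cylinder model are due to Zakharov–Manakov [12] and Its [13].

## 2. Direct and inverse spectral problem

Let $\omega=e^{2\pi i/3}$, $\zeta=e^{\pi i/3}$ and $S=\{|\arg k|<\pi/3\}$. Vectors are indexed by $j\in\mathbb Z_3$. We write $\mathbf 1=(1,1,1)$, $D=\operatorname{diag}(\omega^j)$ and $\langle a,b\rangle=\frac13\sum a_jb_j$, without conjugation.

### 2.1. The Lax pair and the eigenfunctions

Put $a_j=q\omega^{-j}+\bar q\omega^j\in\mathbb R$ and $B=\frac i{\sqrt3}q_x+\bar q^2$. Equation (1.3) is the compatibility condition of
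$$
\partial_xy_j=a_jy_j-ky_{j+1},\qquad
\partial_ty_j=(B\omega^{-j}+\bar B\omega^j)y_j+ka_{j+2}y_{j+1}+k^2y_{j+2}.\tag{2.1}
$$

For $q\in L^1\cap L^2$ and $k\in\bar S$, define $f$ and $g$ by
$$
f_j'=a_jf_j+k(f_j-f_{j+1}),\qquad g_j'=-a_jg_j+k(g_j-g_{j-1}),\qquad f,g\to\mathbf 1\ \ (x\to+\infty).
$$
Thus $e^{-kx}f$ solves the $x$-part of (2.1), and $g_j[q]=f_{-j}[-\bar q]$. Writing $f_j=P+\omega^jQ+\omega^{-j}R$ gives
$$
P'=qQ+\bar qR,\qquad Q'=k(1-\omega)Q+\bar qP+qR,\qquad R'=k(1-\omega^2)R+qP+\bar qQ.\tag{2.2}
$$
Both $k(1-\omega)$ and $k(1-\omega^2)$ have nonnegative real part on $\bar S$. By Volterra iteration, $f$ is bounded and continuous on $\mathbb R\times\bar S$, analytic in $S$, and tends to $\mathbf 1$ as $k\to\infty$. The rate is $O(1/k)$ for Schwartz $q$. Also $f(\bar k)=\overline{f(k)}$.

The reflection $\tilde q(x)=-q(-x)$ preserves (1.3). Set
$$
\tilde f(x)=f[\tilde q](-x),\qquad \tilde g(x)=g[\tilde q](-x),\qquad s(k)=\langle f,\tilde g\rangle,\qquad \tilde s(k)=\langle\tilde f,g\rangle .
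$$
The last two functions do not depend on $x$. We have $\tilde s=s[\tilde q]$ and $s=\lim_{x\to-\infty}P$.

**Lemma 2.1.** *The functions $f_j$ and $s$ have no zeros in $\bar S$ and are positive for $k\ge0$. For $0<\arg k\le\pi/3$, the angles $\alpha_j=\arg(kf_{j+1}/f_j)$ lie in $(0,\pi)$ and have sum $3\arg k$. Moreover $|Q|,|R|\le2|P|$ on $\bar S$.*

*Proof.* Let $y=e^{-kx}f$. For $k\ge0$ the system preserves positivity as $x$ decreases.

Let $0<\arg k\le\pi/3$ and $\Delta_j=\operatorname{Im}(k\bar y_jy_{j+1})$. Then
$$
\Delta_j'=(a_j+a_{j+1})\Delta_j-\operatorname{Im}(k^2\bar y_jy_{j+2}).
$$
All $\Delta_j$ are positive for large $x$. Suppose they are positive on $(x_*,\infty)$. There $\alpha_j\in(0,\pi)$, and $\sum\alpha_j=3\arg k\le\pi$ by continuity. Hence $\alpha_j+\alpha_{j+1}\in(0,\pi)$, so $\operatorname{Im}(k^2\bar y_jy_{j+2})>0$. The differential equation now gives $\Delta_j(x_*)>0$. Thus $\Delta_j>0$ on $\mathbb R$.

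The numbers $\alpha_j-\arg k$ have sum zero and modulus less than $2\pi/3$. So the three $f_j$ lie in a sector of opening $2\pi/3$, and $|\sum f_j|\ge\frac12\sum|f_j|$. This bounds $Q$ and $R$.

Finally, the angles $\tilde\alpha_j=\arg(k\tilde g_j/\tilde g_{j+1})$ have the same properties as the $\alpha_j$. The arguments of consecutive terms $f_j\tilde g_j$ differ by $\alpha_j-\tilde\alpha_j\in(-\pi,\pi)$, and these differences have sum zero. The three terms therefore lie in an open half-plane, and $s\ne0$. ∎

### 2.2. The scattering data

Let $k=\zeta\kappa$ with $\kappa>0$. In this subsection, eigenfunctions written without an argument are evaluated at $k$.

Both $e^{-kx}f$ and $e^{-\bar kx}D^{-1}\bar f$ solve the $x$-part of (2.1), so their cross product solves the adjoint equation. Up to a constant, the only adjoint solution of size $e^{-\kappa x}$ at $+\infty$ is $e^{-\kappa x}D^{-1}g(\kappa)$. Comparing limits, and then replacing $q$ by $-\bar q$, we get
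$$
f\times D^{-1}\bar f=i\sqrt3\,D^{-1}g(\kappa),\qquad g\times D\bar g=-i\sqrt3\,Df(\kappa).\tag{2.3}
$$
The same identities hold with tildes. In components, the first one is
$$
|f_j||f_{j+1}|\sin\alpha_j=\tfrac{\sqrt3}2\,g_{j+2}(\kappa).\tag{2.4}
$$

Since $e^{\bar kx}D\bar{\tilde g}$ is also an adjoint solution, the quantity
$$
\beta(\kappa)=e^{-i\sqrt3\kappa x}\langle f,D\bar{\tilde g}\rangle=\lim_{x\to-\infty}e^{-i\sqrt3\kappa x}R
$$
is independent of $x$. Put $\tilde\beta=\beta[\tilde q]$. Lagrange's identity for $(f\times D^{-1}\bar f)\cdot(\tilde g\times D\bar{\tilde g})$ gives
$$
|s(\zeta\kappa)|^2-|\beta(\kappa)|^2=\tilde s(\kappa)>0,\tag{2.5}
$$
and this persists at $\kappa=0$. Define
$$
\rho(\kappa)=\frac{\beta(\kappa)}{\overline{s(\zeta\kappa)}},\qquad
\rho(-\kappa)=-\frac{\tilde\beta(\kappa)}{\overline{\tilde s(\zeta\kappa)}},\qquad
b_1(\kappa)=-\rho(\kappa),\qquad b_2(\kappa)=\overline{\tilde\beta(\kappa)/\tilde s(\zeta\kappa)}.\tag{2.6}
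$$
Then $|b_l|<1$ for $l=1,2$. With $\nu_l=-\ln(1-|b_l|^2)$ we have $\nu_1(\kappa)=2\pi\mu(\kappa)$ and $\nu_2(\kappa)=2\pi\mu(-\kappa)$.

For a Schwartz solution of (1.3), $e^{-kx+k^2t}f$ solves both equations in (2.1). Letting $x\to-\infty$ shows that $s,\tilde s$ are conserved and that $\beta,\tilde\beta$ are multiplied by $e^{-i\sqrt3\kappa^2t}$. From now on $\rho$ and $b_l$ refer to $t=0$.

### 2.3. The Riemann–Hilbert problem

Let $\Sigma$ consist of the rays $\arg k=\pm\pi/3,\pm2\pi/3$, oriented outward. For a Schwartz solution define
$$
m(k)=\begin{cases}f(k),&k\in S,\\[2pt]
\dfrac{D^{-1}g(-\omega k)\times D\tilde g(\omega^2k)}{i\sqrt3\,s(\omega^2k)},&\frac\pi3<\arg k<\frac{2\pi}3,\\[8pt]
\tilde f(-k)/\tilde s(-k),&k\in-S,\end{cases}
$$
and $m(\bar k)=\overline{m(k)}$. Put $\theta_1=\sqrt3(\kappa x-\kappa^2t)$ and $\theta_2=\sqrt3(\kappa x+\kappa^2t)$.

**Proposition 2.2.** *Each component $m_j$ is free of zeros, and*
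$$
\log m_j(k)=\frac1{2\pi i}\int_\Sigma\frac{h(k')\,dk'}{k'-k}.\tag{2.7}
$$
*Here $h(\bar k)=-\overline{h(k)}$. On the ray $k=\zeta^l\kappa$, with principal logarithms,*
$$
h=\log\Bigl(1+b\,e^{i\theta_l}\frac{\overline{m_{j-}}}{m_{j-}}\Bigr)=-\nu_l-\log\Bigl(1-b\,e^{i\theta_l}\frac{\overline{m_{j+}}}{m_{j+}}\Bigr),\tag{2.8}
$$
*where $b=\omega^{-j}b_1$ for $l=1$ and $b=\omega^jb_2$ for $l=2$. In particular, for all $x$ and $t$,*
$$
|h|\le-\ln(1-|b_l|)\le\nu_l+|b_l|.\tag{2.9}
$$

*Proof.* On $k=\zeta\kappa$, substitute the first identity of (2.3) for $g(\kappa)$ and expand the triple product. This gives
$$
m_+=m_-+b_1e^{i\theta_1}D^{-1}\overline{m_-}.
$$
On $k=\omega\kappa$, substitute $-i\sqrt3D\tilde g(\kappa)=\bar{\tilde f}\times D\tilde f$ and use (2.5) for $\tilde q$. This gives
$$
(1-|b_2|^2)\,m_-=m_+-b_2e^{i\theta_2}D\,\overline{m_+}.
$$
For $|c|<1$, the relations $z_+=z_-+c\bar z_-$ and $(1-|c|^2)z_-=z_+-c\bar z_+$ are equivalent. Hence $m_{j+}=m_{j-}e^h$, with both expressions in (2.8).

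By Lemma 2.1, $\log m_j$ is defined on $\pm\bar S$, is real on the real axis, and vanishes at infinity. Adding or subtracting $h$ gives a continuous logarithm of $m_j$ on each side of the middle sector. Both logarithms vanish at infinity. At $k=0$ both have imaginary part in $(-\pi/2,\pi/2)$, so they agree.

By the argument principle, $m_j$ has no zeros in the middle sector. Thus $\log m_j=O(1/k)$ is sectionally analytic with jump $h$, and Cauchy's formula gives (2.7). ∎

Let $\mathcal Cg(z)=\frac1{2\pi i}\int_{\mathbb R}\frac{g(\sigma)d\sigma}{\sigma-z}$. Its boundary values $\mathcal C_\pm$ have norm $1$ on $L^2$ and are of weak type $(1,1)$. We need the following form of Zygmund's theorem (compare [20, Ch. III]).

**Lemma 2.3.** *Let $g$ be bounded and compactly supported, with $|\operatorname{Im}g|\le\alpha<\pi/2$. Then $e^{\mathcal Cg}-1$ lies in the Hardy space $H^2$ of each half-plane.*

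*Proof.* The real part of the Cauchy integral of a real function is $\pm\frac12$ times its Poisson integral. So $e^{\mathcal C\operatorname{Re}g}$ is bounded, and $E=e^{i\mathcal C\operatorname{Im}g}$ satisfies $|\arg E|\le\alpha/2$. Hence $|E|^2$ has the harmonic majorant $\operatorname{Re}(E^2)/\cos\alpha$. Finally, $e^{\mathcal Cg}-1=O(1/z)$ at infinity. ∎

### 2.4. Square integrable potentials

In the next two lemmas $q\in L^1\cap L^2$ and $\|q\|_2\le M$. Constants may depend on $M$ and on a compact interval $K\subset(0,\infty)$, but not on $\|q\|_1$.

**Lemma 2.4.** *Let $\varepsilon=\|q\|_{L^2(x,\infty)}$. Then*
$$
|\ln f_j(x,\kappa)|+|\ln g_j(x,\kappa)|\le C(\varepsilon\kappa^{-1/2}+\varepsilon^2\kappa^{-1})\qquad(\kappa>0),\tag{2.10}
$$
$$
\int_K\ln\bigl(1+|f(x,\zeta\kappa)-\mathbf 1|\bigr)\,d\kappa\le C\varepsilon^{1/4}.\tag{2.11}
$$

*Proof.* For $k=\kappa$ we have $Q=\bar R$. The ratio $X=R/P$ satisfies $|X|\le2$ and
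$$
X'=\kappa(1-\omega^2)X+q+O(|q||X|),\qquad \ln P=-2\operatorname{Re}\int_x^\infty\bar qX.\tag{2.12}
$$
Since $\operatorname{Re}(1-\omega^2)=\frac32$, Duhamel's formula gives
$$
|X|\le C\varepsilon\kappa^{-1/2},\qquad \|X\|_{L^2(x,\infty)}\le C\varepsilon\kappa^{-1},\qquad |\ln P|\le C\varepsilon^2\kappa^{-1}.\tag{2.13}
$$
This proves (2.10) for $f$ when $\varepsilon\kappa^{-1/2}$ is small. Otherwise use $f_j\le3P$ for the upper bound. For the lower bound, integrate $-y_j'\ge-2|q|y_j+\kappa y_{j+1}$ over $[x,x+1/\kappa]$ to get $f_j(x)\ge c\,e^{-2\varepsilon/\sqrt\kappa}P(x+1/\kappa)$. The bound for $g$ follows by symmetry.

For (2.11), let $d\varpi=\frac3\pi\frac{\sqrt\kappa\,d\kappa}{1+\kappa^3}$. This is the harmonic measure of $S$ at $k=1$, with the two rays identified. Put $\lambda_j=\ln(\frac2{\sqrt3}\sin\alpha_j)$ and $\mathcal E=-\sum\lambda_j$. Since $\sum\alpha_j=\pi$, convexity gives $\mathcal E\ge\frac12\sum(\alpha_j-\frac\pi3)^2$. The $\lambda_j$ are bounded above, so $|\lambda_j|\le C(\mathcal E+\sqrt{\mathcal E})$.

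By (2.4), Poisson's formula and (2.10),
$$
\int\mathcal E\,d\varpi=2\sum_j\ln f_j(x,1)-\sum_j\int\ln g_j(x,\kappa)\,d\varpi\le C\varepsilon .
$$
Solving (2.4) for $\ln|f_j|$ now gives $\int\bigl|\ln|f_j|\bigr|\,d\varpi\le C\varepsilon^{1/2}$.

Let $O$ be the outer function in $S$ with boundary modulus $\max(1,|f_j|)$ and $O(1)>0$. Each of the functions $F=1/O$ and $F=f_j/O$ is bounded by $1$ and has $F(1)\ge1-C\varepsilon^{1/2}$. Hence $\int|F-1|^2d\varpi\le2(1-F(1))\le C\varepsilon^{1/2}$. We conclude with the inequality
$$
\ln(1+|f_j-1|)\le C\bigl(|1/O-1|+|f_j/O-1|\bigr)+\ln^+|f_j|.\qquad∎
$$

**Lemma 2.5.** *Let $b_l^L,\nu_l^L$ be the data of $q1_{[-L,L]}$. Then*
$$
\int_K\bigl(|b_l-b_l^L|+|\nu_l-\nu_l^L|\bigr)d\kappa\le C\|q\|_{L^2(|x|>L)}^{1/4}.
$$

*Proof.* Let $\mathcal S=\begin{pmatrix}s&\beta\\ \bar\beta&\bar s\end{pmatrix}$ at $k=\zeta\kappa$, and let $\mathcal S_*$ be the same matrix for $q1_{x<L}$. At $x=L$ the two potentials have the same $\tilde f,\tilde g$, and the truncated one has $f=g=\mathbf 1$. Decompose
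$$
f(L,\zeta\kappa)=\gamma_0\mathbf 1+\gamma_1D^{-1}\mathbf 1+\gamma_2D\tilde f(L,\kappa).
$$
Pairing with $D^{-1}\mathbf 1$ gives $\gamma_2\langle\tilde f(L,\kappa),\mathbf 1\rangle=Q$. Since $\tilde f_j(L,\kappa)>0$, the last term of the decomposition is $O(|Q|)$. Therefore $|\gamma_0-1|+|\gamma_1|\le C|f(L,\zeta\kappa)-\mathbf 1|$.

By (2.3), that last term annihilates both $\tilde g$ and $D\bar{\tilde g}$. Hence
$$
\mathcal S=T\mathcal S_*,\qquad T=\begin{pmatrix}\gamma_0&\gamma_1e^{-i\sqrt3\kappa L}\\ \bar\gamma_1e^{i\sqrt3\kappa L}&\bar\gamma_0\end{pmatrix}.
$$
Since $|\beta|<|s|$, truncation changes $\beta/\bar s$ and $\beta/s$ by at most $C\min(1,\|T-I\|)$.

Next, $\nu_1=2\ln\cosh\tau(\mathcal S)$, where $\tau(\mathcal S)=\ln(\|\mathcal S\|/\sqrt{\det\mathcal S})$. By submultiplicativity of the norm, $\nu_1$ changes by at most
$$
2\tau(T)\le2\ln(1+\|T-I\|)+|\ln\det T|.
$$
By (2.5), $\det T=\langle\tilde f,g\rangle/\langle\tilde f,\mathbf 1\rangle$, evaluated at $(L,\kappa)$. This is a weighted mean of the $g_j(L,\kappa)$. So Lemma 2.4 bounds all these changes.

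The substitution $q(x)\mapsto\bar q(-x)$ transposes $\mathcal S$, which handles the truncation at $-L$. For $l=2$, apply the argument to $\tilde q$. ∎

**Lemma 2.6.** *For Schwartz $q$ and $k>0$,*
$$
k\ln s(k)=\sqrt3\int_{\mathbb R}\frac{k^2\mu(\kappa)\,d\kappa}{k^2-k\kappa+\kappa^2}.\tag{2.14}
$$
*The left side tends to $0$ as $k\to0$ and to $\|q\|_2^2$ as $k\to\infty$, uniformly on sets of potentials that are precompact in $L^2$.*

*Proof.* On the three sectors in the definition of $m$, take the functions
$$
\log s(k),\qquad\log\tilde s(-\omega k)-\log s(\omega^2k),\qquad-\log\tilde s(-k),
$$
and extend by conjugation. By (2.5), the jump across $\zeta^l\mathbb R_+$ is $-\nu_l$. Cauchy's formula gives (2.14).

By (2.12) and (2.13), for every $L$,
$$
|k\ln s(k)|\le4k\|q\|_{L^1(-L,L)}+CM\|q\|_{L^2(|x|>L)}.
$$
This gives the first limit. The same formulas give
$$
k\ln s(k)=2\operatorname{Re}\int\bar q\;k\bigl(k(1-\omega^2)-\partial_x\bigr)^{-1}q\,dx+O(M^3k^{-1/2}).
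$$
Since $\operatorname{Re}(1-\omega^2)^{-1}=\frac12$, the second limit follows. ∎

For $0<d\le\kappa/2$, define the mean oscillation
$$
\eta_l(\kappa,d)=\frac1d\int_{|\kappa'-\kappa|<d}\bigl(|b_l(\kappa')-b_l(\kappa)|+|\nu_l(\kappa')-\nu_l(\kappa)|\bigr)d\kappa'.
$$

**Proposition 2.7.** *(1) The maps $q\mapsto\rho,b_l$ extend continuously to $L^2$, with values in $L^1_{\rm loc}$. The map $q\mapsto\mu$ extends continuously with values in $L^1(\mathbb R)$. We have $|\rho|<1$ almost everywhere, and $\|q\|_2^2=\sqrt3\int\mu$.*

*(2) If $q$ satisfies (1.9), then $\sum_n\eta_1(\kappa,2^{-n})^{1/2}<\infty$ for almost every $\kappa>0$.*

*Proof.* (1) Let $q_n\to q$ in $L^2$, with $q_n\in L^1\cap L^2$. For fixed $L$ the truncations converge in $L^1$, so their data converge uniformly on $K$. By Lemma 2.5 and its proof, the data of $q_n$ converge in $L^1(K)$. This defines the data of $q$, and Lemma 2.5 remains valid for them.

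Now take $q_n$ Schwartz. By (2.14) and the first limit in Lemma 2.6, $\sup_n\int_{|\kappa|<k}\mu_n\to0$ as $k\to0$. Also $\sqrt3\int\mu_n=\|q_n\|_2^2$ is bounded. So we may let $n\to\infty$ under the integral in (2.14). Letting $k\to\infty$ afterwards gives $\|q\|_2^2=\sqrt3\int\mu$. Scheffé's lemma gives convergence in $L^1(\mathbb R)$.

(2) Let $L\ge1$. For the potential $q1_{[-L,L]}$, consider the entire functions
$$
F_1(\kappa)=s(\bar\zeta\kappa),\qquad F_2=F_1-\beta,\qquad F_3=\tilde s .
$$
They are bounded by $e^{CL}$ on any fixed disc. By (2.5) and (2.13), their moduli are at least $e^{-CL}$ on a real neighborhood of $K$. Jensen's formula and the Borel–Carathéodory inequality show that, near $K$, $F_i'/F_i$ is $O(L)$ plus a sum of at most $CL$ terms $(\kappa-z)^{-1}$. Hence
$$
\int_K|\log F_i(\kappa+d)-\log F_i(\kappa)|\,d\kappa\le CL|d|^{1/2}\qquad\text{for small real }d.
$$
We have $1-\rho=F_2/F_1$, $|1-\rho|\le2$ and $\nu_1=\ln(|F_1|^2/F_3)$. So the same bound holds for the increments of $b_1^L$ and $\nu_1^L$.

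Take $L=2^{\lfloor n/4\rfloor}$. Lemma 2.5 then yields
$$
\int_K\eta_1(\kappa,2^{-n})\,d\kappa\le C\|q\|_{L^2(|x|>L)}^{1/4}+C2^{-n/4}.
$$
By the Cauchy–Schwarz inequality and (1.9), $\sum_n\int_K\eta_1(\kappa,2^{-n})^{1/2}d\kappa<\infty$. ∎

## 3. Miura transformations

### 3.1. Relations with the modified Boussinesq equation

We use two published results.

- Grünrock [9, Theorem 1.1]: equation (1.3) is globally well posed in $L^2$. The solution is unique in a Bourgain space, depends continuously on the data, and has constant $L^2$ norm.
- Kappeler, Perry, Shubin and Topalov [10, Theorem 1.2]: a real $V\in H^{-1}$ equals $r'+r^2$ for some real $r\in L^2$ if and only if $V\in L^1+\partial_xL^2$ and $-\partial_x^2+V\ge0$.

As usual, the bilinear estimate in [9] and the Leibniz rule show that the flow preserves $H^\infty=\bigcap_sH^s$. Weighted energy estimates, by induction on the weight, then show that it preserves the Schwartz class.

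By [10], the admissible data are exactly the images under (1.4) of functions $q_0=-\frac16u_0+\frac i{\sqrt3}r_0\in L^2$. We define $(u,v)$ as the image of the solution of (1.3). It belongs to $C(\mathbb R;L^2\times H^{-1})$, and it is a limit of Schwartz solutions of (1.1), locally uniformly in time.

**Proposition 3.1.** *The pair $(u,v)$ coincides with any solution of (1.1) in $C([0,T];H^\infty\times H^\infty)$ having the same data. It does not depend on the choice of $r_0$. The weight in Theorem 1.1(2) implies (1.9).*

*Proof.* With $V=v+\frac14u^2-\frac12u_x$, system (1.1) becomes
$$
u_t=(2V-\tfrac16u^2)_x,\qquad V_t=-\tfrac16u_{xxx}+\tfrac23u_xV+\tfrac13uV_x.\tag{3.1}
$$
Take an $H^\infty$ solution. The Riccati equation $r_0'+r_0^2=V_0$ gives $r_0\in H^\infty$. Solve the linear transport equation $r_t=(\frac13ur-\frac16u_x)_x$ with data $r_0$. Then $r_x+r^2$ satisfies the second equation in (3.1), so it equals $V$. The equations for $u$ and $r$ now say that $-\frac16u+\frac i{\sqrt3}r$ solves (1.3). Uniqueness for (1.3) proves the first claim.

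Let $r_0\ne r_1$ be two choices. Their difference $\gamma=r_1-r_0$ satisfies $\gamma'=-(r_0+r_1)\gamma$, so we may assume $\gamma>0$. Then the two choices are $-\frac12(\ln\gamma)'\mp\frac12\gamma$. Mollify $\ln\gamma$ and $u_0$. Since $(\ln\gamma)'\in L^2$, this gives pairs of $H^\infty$ data with a common image under (1.4), which converge in $L^2$ to the two given data. The first claim and continuous dependence prove the second claim.

Finally, write $V_0=V_1+V_2'$ with $V_1=v_1+\frac14u_0^2$ and $V_2=v_2-\frac12u_0$. Let $\chi$ be a cutoff that vanishes on $[-L,L]$ and equals $1$ outside $[-2L,2L]$. Then
$$
\int r_0^2\chi^2=\int V_1\chi^2+2\int(r_0-V_2)\chi\chi' .
$$
Hence $\|q_0\|_{L^2(|x|>2L)}^2\le C\int_{|x|>L}(u_0^2+|v_1|+v_2^2)+C/L$. The terms of (1.9) are therefore $O(n^{-17/16})$. ∎

Taking $\chi=1$ in the last identity gives
$$
3\|q_0\|_2^2=\int(v_1+\tfrac13u_0^2)\,dx.\tag{3.2}
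$$

### 3.2. Relations with solitonless Schwartz data

This subsection only serves the comparison with [1]. It is not used in the proofs of Theorems 1.1 and 1.2.

**Proposition 3.2.** *Data satisfying the hypotheses of [1, Theorem 1.1] are admissible. For a suitable $r_0$, we have $\rho(\kappa)=\rho_1(-\kappa)$ for $\kappa>0$.*

*Proof.* Let $n$ be the third entry of the row vector $\mathcal N$ of [1, RH problems 1 and 2] at $t=0$. The jumps, symmetries and expansions stated there give the following properties.

- The function $n$ is analytic off $\Sigma$, tends to $1$ at infinity, and satisfies $n(\bar k)=\overline{n(k)}$.
- On the two upper rays $n_+=n_-+b\,\overline{n_-}$, where $|b|$ equals $|\rho_1(-\kappa)|$ or $|\rho_2(\kappa)|$. Thus $|b|<1$ for $\kappa>0$, and $b$ decays rapidly.
- In each of the four sectors $n=n_0+n_1k+O(k^2)$ as $k\to0$.
- In $S$ we have $n=e^{kx}\psi_1/k$, where $\psi$ is the Jost solution of the Lax pair of [1].

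By the last property, with $n_0$ taken in $S$, the function $\phi=n_0\exp(\frac16\int_x^\infty u_0)$ solves $H\phi=0$ and tends to $1$ at $+\infty$. We show that $\phi$ has no zero, which implies $H\ge0$.

Suppose $\phi(x)=0$. By the jumps, $n_0=0$ in all four sectors. Let $h=\log(n_+/n_-)$, so that $|\operatorname{Im}h|\le\arcsin|b|$. Divide $n$ by the exponential of the Cauchy integral of $h$ over $\Sigma\cap\{|k|>\epsilon/2\}$. By Lemma 2.3, applied locally, the quotient $E$ is analytic for $|k|>\epsilon/2$. The means of $\ln^+|E|$ over large circles are bounded, so $E$ is analytic at infinity, with $E(\infty)=1$. Jensen's inequality for $E$ gives
$$
\frac1{2\pi}\int_0^{2\pi}\ln|n(\epsilon e^{i\alpha})|\,d\alpha\ \ge\ -\frac1{2\pi}\int_{\Sigma\cap\{|k|>\epsilon\}}|\operatorname{Im}h|\,\frac{|dk|}{|k|}\ \ge\ \ln\epsilon-C.
$$

If $n_1=0$ in some sector, the left side is at most $\frac76\ln\epsilon+C$. This is impossible for small $\epsilon$. Otherwise, on each upper ray $n_+/n_-$ tends to a nonzero point of the disc $|z-1|\le1$ as $k\to0$. Then $|\operatorname{Im}h|\le\frac\pi2-c$ near $0$, and the lower bound improves to $(1-c')\ln\epsilon-C$. This contradicts $n=O(k)$.

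Take $r_0=\phi'/\phi$. It decays rapidly at $+\infty$ and is $O(1/|x|)$ at $-\infty$. Direct substitution shows that
$$
f=e^{kx}\bigl(\psi_3,\ k^{-1}\psi_1,\ k^{-2}(\psi_2+(r_0+\tfrac12u_0)\psi_1)\bigr).
$$
The reflection coefficient of $q_01_{x>-L}$ is $e^{i\sqrt3\kappa L}R/\bar P$, evaluated at $x=-L$. As $L\to\infty$ it tends to $s_{23}(\zeta\kappa)/\overline{s_{33}(\zeta\kappa)}$, in the notation of [1]. By the symmetries of the scattering matrix, this equals $s_{12}(-\kappa)/s_{11}(-\kappa)=\rho_1(-\kappa)$. ∎

If $\phi$ is unbounded, then $r_0\notin L^1$. So even Schwartz data for (1.1) lead to nonintegrable potentials in (2.1).

## 4. Large-time asymptotics

Fix $q_0\in L^2$. Put $\delta=(2\sqrt3\,t)^{-1/2}$, $\ell=2t\delta$ and
$$
p_t(\kappa)=\ell\,e^{-i\sqrt3t\kappa^2}q(2t\kappa,t).
$$
By Proposition 2.7, $\|p_t\|_2^2=\int\mu$. Formula (1.8) says that $p_t-\sqrt\mu\,e^{-i\varphi}\to0$ in $L^2(d\kappa)$.

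We find the local weak limits of $p_t$ and then use this equality of norms. Reflection replaces $p_t(\kappa)$ and $\rho(\kappa)$ by $-p_t(-\kappa)$ and $-\rho(-\kappa)$. So the local analysis is needed only for $\kappa>0$.

### 4.1. Approximation and frozen coefficients

For each $t\ge1$, choose Schwartz data so close to $q_0$ that the following three errors are at most $1/t$:

- the error in $q(t)$, measured in $L^2$;
- the error in $\nu_l$, measured in $L^1(0,\infty)$;
- the error in $b_l$, measured in $L^1(1/t,t)$.

From now on, $m$, $h$, $P$, $Q$, $R$ at time $t$ belong to this approximating solution. The symbols $b_l,\nu_l,\eta_l,\rho,\mu$ still refer to $q_0$.

Call $\kappa_1>0$ *regular* for the ray $l$ if $|b_l(\kappa_1)|<1$ and $\eta_l(\kappa_1,d)\to0$ as $d\to0$. Almost every point is regular. For $|b|,|b_0|<1$, with corresponding values $\nu,\nu_0$, we have
$$
\sup_{|\gamma|=1}|\log(1+b\gamma)-\log(1+b_0\gamma)|\le C(b_0)\bigl(|b-b_0|+|\nu-\nu_0|\bigr).
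$$
Indeed, this is a Lipschitz bound when $|b|\le(1+|b_0|)/2$. Otherwise $|b-b_0|$ is bounded below, and the left side is at most $\nu+\nu_0+2$.

We *freeze* $h$ at a regular point $\kappa_1$ by replacing $b$ and $\nu_l$, in either expression in (2.8), by their values for $q_0$ at $\kappa_1$. The unknown unimodular factor is kept. This changes $h$ in $L^1(\kappa_1-d,\kappa_1+d)$ by at most
$$
Cd\,\eta^t(d),\qquad \eta^t(d)=\eta_l(\kappa_1,d)+(td)^{-1}.\tag{4.1}
$$
Also, (2.9) gives, for $1/t\le d\le\kappa_1/2$,
$$
\int_{|\kappa-\kappa_1|<d}|h|\,d\kappa\le Cd,\qquad\int_\Sigma\frac{|h|\,|dk|}{1+|k|}\le C.\tag{4.2}
$$
Here and below, $t$ is large and constants depend on $q_0$ and on the regular point.

### 4.2. Local parametrix at the critical point

Fix a regular point $\kappa_0$ of the first ray. In Sections 4.2 and 4.3, $\rho$ and $\mu$ without an argument denote the values at $\kappa_0$. With the parabolic cylinder functions $D_a$ and $z=e^{3\pi i/4}\xi$, set
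$$
\mathcal P(\xi)=e^{\frac{\pi\mu}4+\frac{z^2}4}D_{-i\mu}(z),\qquad
\mathcal R(\xi)=-e^{\frac{i\pi}4+\frac{\pi\mu}4+\frac{z^2}4}D_{-i\mu-1}(z),\qquad
\lambda=\frac{e^{\frac{\pi\mu}2-\frac{i\pi}4}\,\Gamma(1+i\mu)}{\sqrt{2\pi}}.
$$
Then $|\rho\lambda|^2=\mu$. By the standard formulas [21, Ch. XVI], $\mathcal P$ and $\mathcal R$ are bounded for $\operatorname{Im}\xi\le0$, and
$$
\mathcal P'=-\mu\mathcal R,\qquad\mathcal R'=-i\xi\mathcal R-\mathcal P,\tag{4.3}
$$
$$
\mathcal P(-i\Lambda)=e^{\pi\mu/2}\Lambda^{-i\mu}(1+O(\Lambda^{-2})),\qquad \mathcal R(-i\Lambda)\sim-\mathcal P(-i\Lambda)/\Lambda\qquad(\Lambda\to\infty).\tag{4.4}
$$
By (4.3), $|\mathcal P|^2-\mu|\mathcal R|^2$ is nondecreasing along horizontal lines in the lower half-plane. It tends to $1$ at their left end, so it is at least $1$.

For real $\xi$, the connection formula for $D_a$ gives the first identity below. Applying $\partial_\xi+i\xi$ to it gives the second.
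$$
\lambda\mathcal R(\xi)+e^{-i\xi^2/2}\,\overline{\mathcal P(\xi)}=-\lambda e^{-\pi\mu}\mathcal R(-\xi),\qquad
\mathcal P(\xi)+\frac\mu\lambda e^{-i\xi^2/2}\,\overline{\mathcal R(\xi)}=e^{-\pi\mu}\mathcal P(-\xi).
$$
Hence, for $|b|=|\rho|$ and any $c\in\mathbb C$, the function
$$
\hat m(\xi)=\begin{cases}c\,\mathcal P(\xi)+\bar c\,b\lambda\,\mathcal R(\xi),&\operatorname{Im}\xi<0,\\ e^{-\pi\mu}\bigl(c\,\mathcal P(-\xi)-\bar c\,b\lambda\,\mathcal R(-\xi)\bigr),&\operatorname{Im}\xi>0,\end{cases}\tag{4.5}
$$
is a bounded solution of $\hat m_+=\hat m_-+be^{-i\xi^2/2}\,\overline{\hat m_-}$. The real-linear map $c\mapsto\hat m(-i)$ is invertible.

**Lemma 4.1.** *Fix $y\in\mathbb R$, and let $x=2t(\kappa_0+\delta y)$ and $\Theta=\sqrt3x^2/(4t)$. There are nonzero numbers $c_j=c_j(y,t)$ such that*
$$
f_j\bigl(x,t,\zeta(\tfrac x{2t}+\delta\xi)\bigr)=c_j\mathcal P(\xi)-\bar c_j\,\omega^{-j}\rho\lambda e^{i\Theta}\,\mathcal R(\xi)+o(|c_j|)
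$$
*as $t\to\infty$, locally uniformly in $\operatorname{Im}\xi<0$.*

*Proof.* In the variable $\xi$ we have $\theta_1=\Theta-\xi^2/2$. Let $b=-\omega^{-j}\rho e^{i\Theta}$, and let $J$ be the $\xi$-interval on which $|\kappa-\kappa_0|<\kappa_0/2$. Put
$$
h^0=1_J\log\bigl(1+be^{-i\xi^2/2}\,\overline{m_{j-}}/m_{j-}\bigr),\qquad
n(\xi)=m_j(-i)\,e^{\mathcal Ch^0(\xi)-\mathcal Ch^0(-i)}.
$$

By (4.1) and a dyadic decomposition, $\int_J|h-h^0|(1+\xi^2)^{-1}d\xi\to0$. For bounded $\xi$, the rest of $\Sigma$ contributes $O(\delta)$ to $\log m_j(\xi)-\log m_j(-i)$. Thus $m_j/n\to1$ locally uniformly off the real axis. By the weak type inequality, $\chi=\arg(m_{j-}/n_-)\to0$ locally in measure.

The function $n$ satisfies the linear relation
$$
n_+=n_-+\tilde b\,\overline{n_-},\qquad\tilde b=1_J\,b\,e^{-i\xi^2/2-2i\chi},\qquad|\tilde b|\le|\rho|<1 .
$$
Choose $c=c_j$ in (4.5) so that $\hat m(-i)=n(-i)$. By Lemma 2.3, $E=(n-\hat m)/(\xi+i)$ lies in $H^2$ of both half-planes. Therefore
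$$
\|E_-\|_2\le\|E_+-E_-\|_2\le|\rho|\,\|E_-\|_2+C|c_j|\,\Bigl\|\frac{\tilde b-be^{-i\xi^2/2}}{\xi+i}\Bigr\|_2 .
$$
The last norm tends to zero by dominated convergence. So $\|E_-\|_2=o(|c_j|)$, and the lemma follows. ∎

**Proposition 4.2.** *Suppose that $p_t(\kappa_0+\delta y)\rightharpoonup Z(y)$ in $L^2(-1,1)$ along a sequence $t\to\infty$. Then $Z$ is a constant of modulus $\sqrt\mu$. More precisely, along that sequence,*
$$
Z=-\lim\rho\lambda\,\overline{c_0(0,t)}\big/c_0(0,t).
$$

*Proof.* Let $Z_t(y)$ be the same rescaling of the approximating solution. It differs from $p_t(\kappa_0+\delta y)$ by $O(t^{-1}\delta^{-1/2})$ in $L^2$, so it has the same weak limit.

Take $k=\zeta(\kappa_0+\delta w)$ with $\operatorname{Im}w<0$. The ratios $Y=Q/P$ and $W_t=e^{-i\Theta}R/P$ are bounded by $2$. By (2.2),
$$
\partial_yY=\ell k(1-\omega)Y+O(|Z_t|),\qquad
\partial_yW_t=i(w-y)W_t+Z_t-\bar Z_tW_t^2+O(|Z_t||Y|).
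$$
Here $\operatorname{Re}k(1-\omega)\to\frac32\kappa_0$ and $\ell\to\infty$. Integrating backward from $y=1$ shows that, for $y<1$,
$$
Y\to0,\qquad|W_t(y,w)|\le2e^{-(1-y)|\operatorname{Im}w|}+C|\operatorname{Im}w|^{-1/2}.\tag{4.6}
$$
The functions $W_t$ are equicontinuous in $y$ and analytic in $w$. So a subsequence converges locally uniformly to a solution of
$$
\partial_yW=i(w-y)W+Z-\bar ZW^2.\tag{4.7}
$$

Fix $y\in(-1,1)$. Write $c_j=c+\omega^jc'+\omega^{-j}c''$ and $\gamma=-\rho\lambda e^{i\Theta}$. Lemma 4.1, with $\xi=w-y$, gives
$$
P=c\,\mathcal P+\gamma\bar c''\mathcal R,\qquad Q=c'\mathcal P+\gamma\bar c'\mathcal R,\qquad R=c''\mathcal P+\gamma\bar c\,\mathcal R,
$$
up to errors $o(|c|+|c'|+|c''|)$. Evaluate at $\xi=-i\Lambda$, use (4.4) and (4.6), and let $\Lambda\to\infty$. This shows that $c',c''=o(|c|)$. Consequently,
$$
W(y,w)=Z_*(y)\,\mathcal W(w-y),\qquad\mathcal W=\mathcal R/\mathcal P,\qquad Z_*(y)=-\lim\rho\lambda\,\bar c_0/c_0 .
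$$
In particular, $|Z_*|=\sqrt\mu$ and $Z_*$ is locally absolutely continuous.

By (4.3), $\mathcal W'=-i\xi\mathcal W-1+\mu\mathcal W^2$. Substitution in (4.7) gives, for almost every $y$ and all $w$,
$$
(Z_*-Z)+Z_*'\,\mathcal W+(\bar ZZ_*^2-\mu Z_*)\,\mathcal W^2=0 .
$$
Since $\mathcal W$ is not constant, $Z=Z_*$ and $Z_*'=0$. The limit is the same for every subsequence. ∎

### 4.3. The contribution away from the critical point

This subsection is needed only for the explicit phase.

**Lemma 4.3.** *Let $\kappa_1$ be regular for the ray $l$, and let $1/t\le d\le\kappa_1/2$. Let $J\subset(\kappa_1-d,\kappa_1+d)$ be an interval on which $|\theta_l'|\ge N/d$, where $N\ge1$. Then*
$$
\Bigl|\int_Jh\,d\kappa+\nu_l(\kappa_1)\,|J|\,1_{\theta_l'<0}\Bigr|\le Cd\,\bigl(\eta^t(d)^{1/2}+N^{-1/6}\bigr).
$$

*Proof.* Rescale so that $d=1$. Suppose first that $\theta_l'>0$. Let $h^0$ be the first expression in (2.8), frozen at $\kappa_1$ and restricted to $J$. Let $b_0$ be its coefficient, and put $n=e^{\mathcal Ch^0}$. Then
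$$
n_+-n_-=\tilde b\,\overline{n_-},\qquad\tilde b=1_J\,b_0\,e^{i\theta_l-2i\chi_0-2i\chi_1}.
$$
Here $\chi_0=\operatorname{Im}\mathcal C_-(1_Jh-h^0)$, and $\chi_1$ is the imaginary part of the integral (2.7) over the rest of $\Sigma$.

By Lemma 2.3, $n=1+\mathcal C(\tilde b\,\overline{n_-})$. Hence $\|n_--1\|_2\le\|\mathcal C_-\tilde b\|_2/(1-|b_0|)$. Comparing the two formulas for $n$ at infinity gives $\int h^0=\int\tilde b\,\overline{n_-}$. Therefore
$$
\Bigl|\int h^0\Bigr|\le\Bigl|\int\tilde b\Bigr|+C\|\mathcal C_-\tilde b\|_2.\tag{4.8}
$$

By (4.1) and the weak type inequality, dropping $\chi_0$ changes $\tilde b$ by $O(\eta^t(d)^{1/2})$ in $L^2$. By (4.2), $|\chi_1'|\le C\operatorname{dist}(\kappa,\partial J)^{-2}$.

Remove an interval of length $\epsilon$ at each end of $J$, at a cost $O(\epsilon^{1/2})$. On what remains, $\chi_1$ has variation $O(1/\epsilon)$. Since $\theta_l'$ is monotone, integration by parts bounds the Fourier transform of the remaining function at a frequency $\sigma\le0$ by $C\epsilon^{-1}(N+|\sigma|)^{-1}$. The operator $\mathcal C_-$ retains only these frequencies. So the right side of (4.8) is at most
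$$
C\bigl(\eta^t(d)^{1/2}+\epsilon^{1/2}+\epsilon^{-1}N^{-1/2}\bigr).
$$
Take $\epsilon=N^{-1/3}$, and return from $h^0$ to $h$ by (4.1).

If $\theta_l'<0$, take $h^0=-1_J\log(1-b_0e^{i\theta_l}\,\overline{m_{j+}}/m_{j+})$ instead. By (2.8), it approximates $h+\nu_l(\kappa_1)$ on $J$. Now $n_+-n_-=\tilde b\,\overline{n_+}$, and the same argument applies with $\mathcal C_+$. The phase $\chi_1$ gains the term $-\nu_l(\kappa_1)\operatorname{Im}\mathcal C_+1_J$, whose derivative obeys the same bound. ∎

**Proposition 4.4.** *If $\sum_n\eta_1(\kappa_0,2^{-n})^{1/2}<\infty$, then $I(\kappa_0)$ converges absolutely, and*
$$
\arg c_0(0,t)=\mu\ln(\kappa_0/\delta)+I(\kappa_0)+o(1)\pmod{2\pi}.
$$

*Proof.* The hypothesis makes $|\mu(\kappa)-\mu(\kappa_0)|/|\kappa-\kappa_0|$ integrable near $\kappa_0$. This proves the first claim.

Let $x=2t\kappa_0$ and $j=0$. Then $\theta_1'=2\sqrt3t(\kappa_0-\kappa)$ and $\theta_2'=2\sqrt3t(\kappa_0+\kappa)$. Define $h^\infty$ as $-\nu_1$ on $\zeta(\kappa_0,\infty)$, as $\nu_1$ on the conjugate half-line, and as $0$ on the rest of $\Sigma$.

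By (2.9), the functions $h/(1+|k|)$ are weakly precompact in $L^1(\Sigma)$ as $t\to\infty$. Apply Lemma 4.3 at a regular point other than $\kappa_0$, letting first $t\to\infty$ and then $d\to0$. Lebesgue's differentiation theorem shows that every weak limit of $h$ equals $h^\infty$.

We now estimate the Cauchy integral of $h-h^\infty$ at $k=\zeta\kappa_*$, where $\kappa_*=\kappa_0-i\Lambda\delta$ and $\Lambda$ is large and fixed. Choose a small dyadic $d_0$ and split $\Sigma$ into three parts.

- The part $|\kappa-\kappa_0|\lesssim\sqrt\Lambda\,\delta$ of the first ray contributes $O(\Lambda^{-1/2})$, by (4.2).
- On a shell $d/2\le|\kappa-\kappa_0|\le d$ of the first ray, with $\sqrt\Lambda\,\delta\le d=2^{-n}\le d_0$, the kernel has size and variation $O(1/d)$. Lemma 4.3 applies to all its subintervals, with $N=d^2/(2\delta^2)$. After integration by parts, the shells together contribute at most
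$$
C\sum_{2^{-n}\le d_0}\eta_1(\kappa_0,2^{-n})^{1/2}+C(t\delta)^{-1/2}+C\Lambda^{-1/6}.
$$
- The remaining part contributes $o(1)$, by weak convergence.

Let $t\to\infty$ and then $d_0\to0$. We obtain
$$
\log f_0(\zeta\kappa_*)=i\int_{\kappa_0}^\infty\mu(\kappa)\Bigl(\frac1{\kappa-\kappa_*}-\frac1{\kappa-\omega\kappa_*}\Bigr)d\kappa+O(\Lambda^{-1/6})+o(1).
$$
By dominated convergence, the imaginary part of the first term is $\mu\ln\frac{\kappa_0}{\Lambda\delta}+I(\kappa_0)+o(1)$. On the other hand, Lemma 4.1 and (4.4) give
$$
\arg f_0(\zeta\kappa_*)=\arg c_0-\mu\ln\Lambda+O(\Lambda^{-1})+o(1).
$$
The number $c_0$ does not depend on $\Lambda$. Compare the two formulas and let $\Lambda\to\infty$. ∎

For $\mu>0$ we have $\arg\lambda=\frac\pi4+\arg\Gamma(i\mu)$. Thus Proposition 4.4 says that, with $\varphi$ from (1.7),
$$
-\rho\lambda\,\bar c_0/c_0=\sqrt\mu\,e^{-i\varphi(\kappa_0,t)}+o(1).\tag{4.9}
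$$

### 4.4. Asymptotics of $q(x,t)$

*Proof of Theorem 1.2.* The norm identity is Proposition 2.7(1). Put
$$
\mathcal M_tp(\kappa)=\frac12\int_{-1}^1p(\kappa+\delta y)\,dy,\qquad G_t=(\mathcal M_t|p_t|^2)^{1/2}.
$$
Then $G_t\ge|\mathcal M_tp_t|$ and $\|G_t\|_2=\|p_t\|_2=\|\sqrt\mu\|_2$.

If $G_t(\kappa)$ is bounded along a sequence, Proposition 4.2 applies to a subsequence. Hence, for almost every $\kappa\in\mathbb R$ and every $\epsilon>0$,
$$
\liminf_{t\to\infty}\bigl(|\mathcal M_tp_t(\kappa)|+\epsilon G_t(\kappa)\bigr)\ge\sqrt{\mu(\kappa)} .
$$
In particular, $\liminf G_t\ge\sqrt\mu$. Fatou's lemma and the equality of norms give
$$
\|\mathcal M_tp_t\|_2\to\|\sqrt\mu\|_2,\qquad G_t\to\sqrt\mu\ \text{ and }\ |\mathcal M_tp_t|\to\sqrt\mu\ \text{ in }L^2.
$$

The operator $\mathcal M_t$ is the Fourier multiplier $\sin(\delta\sigma)/(\delta\sigma)$. So the first limit implies that, for every $\epsilon>0$, the mass of $\hat p_t$ in $|\sigma|>\epsilon/\delta$ tends to zero. Consequently,
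$$
\|p_t-\mathcal M_tp_t\|_2\to0,\qquad\bigl\||p_t|-\sqrt\mu\bigr\|_2\to0.\tag{4.10}
$$

Choose $\epsilon_t\to0$ so slowly that $\delta\epsilon_t^{-2}\to0$ and the mass of $\hat p_t$ in $|\sigma|>\epsilon_t^3/\delta$ still tends to zero. Divide $\mathbb R$ into intervals of length $\delta\epsilon_t^{-2}$. By Poincaré's inequality, $p_t$ differs from the step function of its averages by $o(1)$ in $L^2$.

On each interval let $-\varphi\in[0,2\pi)$ be the argument of the average. Make $\varphi$ continuous by linear interpolation on an initial part of length $\delta/\epsilon_t$ of each interval. These parts have density $\epsilon_t$, so the integral of $\mu$ over them tends to zero. Then $|\partial_\kappa\varphi|\le2\pi\epsilon_t/\delta=o(\sqrt t)$, and (4.10) gives (1.8).

Now assume (1.9), and let $\varphi$ be given by (1.7). Every sequence of times tending to infinity has a subsequence along which $G_t\to\sqrt\mu$ almost everywhere. Along it, Propositions 2.7(2) and 4.2 and formula (4.9) give $\mathcal M_tp_t-\sqrt\mu\,e^{-i\varphi}\to0$ almost everywhere. Since $|\mathcal M_tp_t|\to\sqrt\mu$ in $L^2$, this convergence also holds in $L^2$. Together with (4.10), this proves (1.8). ∎

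### 4.5. Asymptotics of $u(x,t)$ and $v(x,t)$

*Proof of Theorem 1.1.* The integral identity follows from (3.2). By Theorem 1.2 and Proposition 3.1, in both parts we have $q=\frac16Ae^{-i\Phi}+o(1)$ in $L^2$. Hence, again in $L^2$,
$$
u=-A\cos\Phi+o(1),\qquad r+\tfrac12u=-\tfrac1{\sqrt3}A\sin(\Phi+\tfrac\pi3)+o(1).
$$
By (1.4), $v=(r+\frac12u)_x+F$ with $|F|\le C|q|^2$. Since $\mu\in L^1$, formula (1.8) implies $\sup_n\int_n^{n+1}|q|^2dx\to0$. Therefore
$$
\|F\|_{H^{-1}}^2\le C\sum_n\Bigl(\int_n^{n+1}|F|\,dx\Bigr)^2\longrightarrow0 .
$$
This proves (1.6). ∎

### 4.6. Remark: the good Boussinesq equation

The last estimate also shows that $u^2\to0$ in $H^{-1}$. Let $w=-\frac16u^2-\frac12v$ be any solution of (1.2) obtained from an $L^2$ solution of (1.3). Then
$$
\Bigl\|w-\tfrac1{2\sqrt3}\,\partial_x\bigl(A\sin(\Phi+\tfrac\pi3)\bigr)\Bigr\|_{H^{-1}(\mathbb R)}\longrightarrow0 .
$$
Under (1.9), the phase is given by (1.7).
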